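\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\bSpin}{\mathbf{Spin}}
\newcommand{\RSpin}{R\operatorname{Spin}}
\newcommand{\SG}{\operatorname{S\Gamma}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cors}{\operatorname{cor}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

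\title[Plane relations and $R$-equivalence in spinor groups]
{Plane relations and $R$-equivalence in spinor groups of valued quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $q$ be an anisotropic quadratic form on a vector space $V$ of dimension
$n\ge 4$ over a field $F$ of characteristic not $2$. The special Clifford group
$\SG(q)$ consists of the products $x_1\cdots x_{2m}$, in the Clifford algebra
of $q$, of an even number of nonzero vectors of $V$. The spinor norm and the
spinor group are given by
$$
\sn(x_1\cdots x_{2m}) \ = \ q(x_1)\cdots q(x_{2m})
\qquad\text{and}\qquad
\Spin(q) \ = \ \ker\big(\sn\colon \SG(q)\to F^*\big).
$$
Thus $\Spin(q)$ is the group of $F$-points of the algebraic group $\bSpin(q)$.
For an algebraic group $G$ over $F$, an element $g\in G(F)$ is
{\it $R$-trivial} if there is a rational map
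$\mathbb A^1_F\dashrightarrow G$ which is defined at $0$ and $1$ and takes the
values $1$ and $g$ there. The $R$-trivial elements form a normal subgroup
$RG(F)$, which for $G=\bSpin(q)$ we denote by $\RSpin(q)$.

Two subgroups of $\RSpin(q)$ have explicit generators. Call an element of
$\SG(q)$ {\it plane} if it is a product of two vectors, and set
\begin{equation}\label{defP}
P(q) \ = \ \big\langle\, \alpha\beta\inv \mid \alpha,\beta\in \SG(q)
\text{ plane, } \ \sn(\alpha)=\sn(\beta)\,\big\rangle .
\end{equation}
The second subgroup makes sense for any $G$. It is generated by the images of
the quasi-trivial tori:
\begin{equation}\label{defQ}
Q(G) \ = \ \big\langle\, \varphi(L^*) \mid L/F \text{ finite separable, } \
\varphi\colon R_{L/F}(\Gm)\to G \text{ an $F$-homomorphism}\,\big\rangle .
\end{equation}
By the description of $R$-equivalence on tori due to Colliot-Th\'el\`ene and
Sansuc \cite{cts}, $Q(G)$ is also the subgroup generated by the groups $RS(F)$
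for all the $F$-tori $S\subseteq G$. The problem considered in this paper is
whether these generators account for all of $\RSpin(q)$. We will show that they
do not, in any dimension $n\ge 7$, even when $F$ has no extensions of odd
degree.

The question for $P(q)$ arises from Rost's work \cite{rost} on the group
$A_0(X,K_1)$ of $K_1$-zero-cycles on the projective quadric $X$ of $q$. Using
plane elements, Rost constructed a homomorphism $\SG(q)\to A_0(X,K_1)$ which
carries the spinor norm to the norm map $A_0(X,K_1)\to F^*$, and which is
surjective when $F$ has no extensions of odd degree. Chernousov and Merkurjev
later proved in \cite{cm} that over any field
\begin{equation}\label{cmiso}
\SG(q)\big/\RSpin(q) \ \cong \ A_0(X,K_1),
\end{equation}
compatibly with the maps to $F^*$. So $P(q)=\RSpin(q)$ would mean that
$A_0(X,K_1)$ is obtained from $\SG(q)$ just by identifying plane elements of
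equal spinor norm. This is what the analogy with division algebras suggests.
For a central division algebra $D$ with Severi--Brauer variety $X$, the
$R$-trivial elements of $\mathrm{SL}_1(D)$ are the products of commutators of
$D^*$, by a theorem of Voskresenski\u\i\ \cite{vosk}, and
$A_0(X,K_1)\cong D^*/[D^*,D^*]$, by a theorem of Merkurjev and Suslin
\cite{ms}. Likewise $P(q)=\RSpin(q)$ for $n\le 5$; see Lemma~\ref{plane}
below.

The question for $Q(G)$ arises from the Kneser--Tits problem. If $G$ is
absolutely almost simple, simply connected and isotropic over an infinite field,
then $RG(F)$ is the subgroup $G(F)^+$ generated by the unipotent radicals of the
parabolic $F$-subgroups, by Gille's theorem \cite[Th.~7.2]{gilleKT}. Since
$Q(G)$ is a noncentral normal subgroup, Tits's simplicity theorem \cite{tits}
then gives $Q(G)=RG(F)$. When $G$ is anisotropic there are no unipotent
radicals, but $Q(G)$ is still defined, and it is the natural candidate for a
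replacement of $G(F)^+$. An equality $Q(G)=RG(F)$ would, for instance, reduce to
the case of tori the lifting and weak approximation theorems for $R$-trivial
elements recently obtained by Sawant \cite{sawant}. For adjoint groups, a
positive generation theorem of a similar kind was proved by Parimala, Tignol and
Weiss \cite{ptw}, for $12$-dimensional forms with trivial discriminant and
Clifford invariant. We know of no published answer to either question for spinor
groups. Our result is the following.

\begin{theorem}\label{main}
For every $n\ge 7$ there are a field $F$ of characteristic $0$ with no proper
extension of odd degree, and an anisotropic quadratic form $q$ of dimension $n$
over $F$, such that
\begin{enumerate}[\upshape (i)]
\item $\RSpin(q)=\Spin(q)$;
\item $\Spin(q)/P(q)$ is an infinite elementary abelian $2$-group;
\item $Q(\bSpin(q))\subseteq P(q)$.
\end{enumerate}
\end{theorem}

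The field $F$ will carry a Henselian valuation, with residue field $k$. For
$n=7$ the form is
\begin{equation}\label{qintro}
q \ = \ t_1\langle 1,-d_1\rangle\perp t_2\langle 1,-d_2\rangle\perp
t_3\langle 1,-d_3\rangle\perp\langle u\,t_1t_2t_3\rangle,
\end{equation}
where $d_1,d_2,u\in k^*$, $d_3=d_1d_2$, and the $t_i$ are parameters. The first
three summands make up an Albert form, whose biquaternion algebra is of the type
used by Platonov \cite{plat} in his examples of nontrivial $\mathrm{SK}_1$. As
in Platonov's calculation, the answer is expressed through relative Brauer
groups of the residue field. For suitable $u$ we show in \S\ref{graded} that
\begin{equation}\label{formula}
\Spin(q)\big/P(q) \ \cong \ \textstyle\bigcap\limits_{i=1}^3
\Br\big(k(\sqrt{d_i}\,)/k\big),
\end{equation}
and in \S\ref{tori} that the quasi-trivial tori contribute nothing to this
quotient. The last summand of \eqref{qintro} is not visible in
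\eqref{formula}. It does affect $R$-equivalence: we show in \S\ref{norms} that
corestrictions from $k(\sqrt u\,)$ give $R$-trivial elements. In \S\ref{noninj}
we construct a field $k$ for which the right side of \eqref{formula} is infinite
and consists entirely of such corestrictions. The isomorphism \eqref{cmiso} is
not used in the proof of Th.~\ref{main}.

Our method leaves the case $n=6$ undecided. It also does not address the harder
problem of determining the forms $q$ for which the variety $\bSpin(q)$ is
rational.

\section{Plane elements and norm groups}\label{prelim}

For a quadratic form $q$ we write $b(x,y)=q(x+y)-q(x)-q(y)$ for the polar form,
and
$$
\tau_x(y) \ = \ y-\frac{b(x,y)}{q(x)}\,x
$$
for the reflection in an anisotropic vector $x$. There is an epimorphism
$\SG(q)\to\SO(q)$ with kernel $F^*$, given by
$x_1\cdots x_{2m}\mapsto\tau_{x_1}\cdots\tau_{x_{2m}}$. We also write $\sn$ for
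the spinor norm $\Orth(q)\to F^*/F^{*2}$, which sends $\tau_x$ to
$q(x)F^{*2}$. If $q$ is anisotropic and $V'$ is a subspace of $V$, we write
$\SG(V')$ and $\Spin(V')$ for the groups of $q|_{V'}$, viewed as subgroups of
$\SG(q)$. By the Cartan--Dieudonn\'e Theorem, every isometry of $V'$ is a
product of at most $\dim(V')$ reflections. In particular, if $\dim(V')=2$, then
every element of $\SG(V')$ is plane.

\begin{lemma}\label{plane}
Let $q$ be anisotropic of dimension at least $4$. Then,
\begin{enumerate}[\upshape (i)]
\item $P(q)$ is a normal subgroup of $\SG(q)$ containing $[\SG(q),\SG(q)]$.
\item $\Spin(V')\subseteq P(q)$ for every subspace $V'$ with $\dim(V')\le 5$.
\item $P(q)\subseteq\RSpin(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A conjugate of a plane element is plane with the same spinor norm, and the
plane elements generate $\SG(q)$.

(ii) An element of $\SO(q|_{V'})$ is a product of an even number of reflections,
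at most five in all. Hence every element of $\Spin(V')$ is a product of four
vectors, and so has the form $\alpha\beta\inv$ of \eqref{defP}.

(iii) Each generator in \eqref{defP} lies in $\Spin(V')$ for some $V'$ of
dimension $4$. The algebraic group $\bSpin(q|_{V'})$ is the Weil restriction,
from a quadratic \'etale $F$-algebra, of the norm one group of a quaternion
algebra (see \cite[\S15.B]{kmrt}). So it is a rational variety. Also, $F$ is
infinite, as $q$ is anisotropic. Hence every element of $\Spin(V')$ is
$R$-trivial.
\end{proof}

For the rest of the paper, fix a field $k_0$ of characteristic $0$ and elements
$d_1,d_2\in k_0^*$, and set $d_3=d_1d_2$. We write Brauer groups additively, and
$(a,d)$ denotes the class of a quaternion algebra. We assume that
\begin{equation}\label{standing}
-1\in k_0^{*2}\qquad\text{and}\qquad (d_1,d_2)=0\ \text{ in } \Br(k_0).
\end{equation}
It follows that $(\pm d_i,d_j)=0$ for all $i,j$. A specific choice of $k_0$,
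$d_1$, $d_2$ will be made in Ex.~\ref{numberfield}. For $i=1,2,3$ let
$q_i=\langle 1,-d_i\rangle$. For any field $k\supseteq k_0$ let $N_i(k)$ be the
group of nonzero values of $q_i$ over $k$. So,
$$
N_i(k) \ = \ \{a\in k^*\mid (a,d_i)=0\}.
$$
Set
$$
N_0(k) \ = \ N_1(k)\cap N_2(k)\cap N_3(k),\qquad
N(k) \ = \ N_1(k)\,N_2(k)\,N_3(k),
$$
and
$$
\Delta(k) \ = \ \{\beta\in\Br(k)\mid \beta \text{ is split by }
k(\sqrt{d_i}\,) \text{ for each of } i=1,2,3\}.
$$
The group $\Delta(k)$ has exponent at most $2$. Note that if $N(k)\ne k^*$, then
no $d_i$ is a square in $k$.

\begin{lemma}\label{triples}
Let $k\supseteq k_0$ be a field.
\begin{enumerate}[\upshape (i)]
\item Take $a_i\in N_i(k)$ with $a_1a_2a_3\in k^{*2}$. Then
$(a_3,d_1)\in\Delta(k)$. For each $j\in\{1,2,3\}$, we have $(a_3,d_1)=0$ if and
only if $a_j\in N_0(k)$.
\item For every $\beta\in\Delta(k)$ there are $a_i\in N_i(k)$ with
$a_1a_2a_3=1$ and $\beta=(a_3,d_1)$.
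\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $(a_i,d_i)=0$ and $d_1d_2d_3$ is a square, the class $(a_i,d_j)$ is
the same for the two indices $j\ne i$. Call it $\beta_i$. From
$(a_1a_2a_3,d_3)=0$ we get $\beta_1=\beta_2$, and from $(a_1a_2a_3,d_1)=0$ we
get $\beta_2=\beta_3$. This common class is split by each $k(\sqrt{d_i}\,)$, and
$\beta_j=0$ if and only if $a_j\in N_0(k)$.

(ii) We can write $\beta=(a,d_1)=(a',d_2)$. By the Common Slot Theorem
\cite[Ch.~III, Th.~4.13]{lam} there is $a_3\in k^*$ with
$\beta=(a_3,d_1)=(a_3,d_2)$. Then $(a_3,d_3)=0$, so $a_3\in N_3(k)$. The form
$\psi=q_1\perp -a_3q_2$ has determinant $d_3$. Over $k(\sqrt{d_3}\,)$ it becomes
the norm form of $(a_3,d_1)$, so it is isotropic there.

We claim that $\psi$ is isotropic over $k$. If not, then $d_3\notin k^{*2}$, and
by \cite[Ch.~VII, Th.~3.1]{lam} $\psi$ has a subform similar to
$\langle 1,-d_3\rangle$. The orthogonal complement of this subform has
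determinant $-1$, so it is isotropic, a contradiction. The claim shows that
$a_3\in N_1(k)N_2(k)$, which gives $a_1$ and $a_2$.
\end{proof}

For a totally ordered abelian group $\Gamma$, let $k((\Gamma))$ be the field of
generalized power series with coefficients in $k$ and exponents in $\Gamma$. Its
standard valuation $v$ is Henselian, with residue field $k$ and value group
$\Gamma$. Thus a unit is a square if and only if its residue is a square. We will
always take $\Gamma=\zz_{(2)}^m$, ordered lexicographically, where $\zz_{(2)}$
is the group of rational numbers with odd denominator.

\begin{lemma}\label{hahn}
Let $k\supseteq k_0$ be a field in which no $d_i$ is a square, and let
$F=k((\zz_{(2)}^m))$. Then,
\begin{enumerate}[\upshape (i)]
\item $N_i(F)=N_i(k)F^{*2}$ for $i=1,2,3$. Hence $N(F)=N(k)F^{*2}$ and
$N(F)\cap k^*=N(k)$.
\item If $\Delta(k)=0$, then $\Delta(F)=0$.
\item If $k$ has no proper extension of odd degree, then neither has $F$.
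\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero vector of $F^2$ can be scaled so that it has integral coordinates and
nonzero residue $\ov x\in k^2$. Its value under $q_i$ is then a unit with
residue $q_i(\ov x)$, as $q_i$ is anisotropic over $k$. This gives (i), and (ii)
follows from (i) and Lemma~\ref{triples}. For (iii), the degree of a finite
extension of $F$ is the product of its residue degree and its ramification index,
since $v$ is Henselian of residue characteristic $0$. The ramification index is a
power of $2$, because $\zz_{(2)}^m$ is divisible by every odd prime.
\end{proof}

\section{Residue forms and the group $\Spin(q)/P(q)$}\label{graded}

Throughout \S\S\ref{graded}--\ref{norms}, fix an integer $n\ge 7$, a field
$k\supseteq k_0$, and an element
\begin{equation}\label{ucond}
u\in k^* \qquad\text{with}\qquad u\notin N(k).
\end{equation}
Let $r=n-3$, $\Gamma=\zz_{(2)}^{r-1}$ and $F=k((\Gamma))$, with valuation ring
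$\mathcal O$. Let $t_i$, for $1\le i\le r$ and $i\ne 4$, be the monomials whose
exponents form the standard base of $\Gamma$, and set
$$
t_4 \ = \ u\,t_1t_2t_3 .
$$
The classes of $v(t_1),\ldots,v(t_r)$ in $\Gamma/2\Gamma$ are distinct, and the
only nontrivial linear relation among them is that the first four add up to $0$.

For $i\ge 4$ put $q_i=\langle 1\rangle$. For $1\le i\le r$ let $W_i$ be the
$k$-vector space of $q_i$, and let $V_i=W_i\otimes_kF$. Our form is
\begin{equation}\label{defq}
q \ = \ t_1q_1\perp\ldots\perp t_rq_r\qquad\text{on}\qquad
V=V_1\oplus\ldots\oplus V_r .
\end{equation}
It has dimension $6+(r-3)=n$.

Each $q_i$ is anisotropic over $k$. So for $0\ne y\in V_i$ we have
$v(q(y))=v(t_i)+2v(y)$, where $v(y)$ is the least value of a coordinate of $y$
in a base of $W_i$. Hence, for $0\ne x=\sum_i x^{(i)}\in V$ with
$x^{(i)}\in V_i$,
\begin{equation}\label{minformula}
v(q(x)) \ = \ \min_i\big(v(t_i)+2v(x^{(i)})\big),
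\end{equation}
and the minimum is attained for just one $i$. We call this $i$ the {\it type}
of $x$. It is determined by the class of $v(q(x))$ in $\Gamma/2\Gamma$. In
particular, $q$ is anisotropic.

We next recall how $\Orth(q)$ acts on Springer's residue forms \cite{springer}.
These are homogeneous components of the graded vector space associated to
$v\circ q$ (cf.~\cite[Ch.~3]{tw}). Set
$$
\Lambda_i \ = \ \{x\in V\mid v(q(x))\ge v(t_i)\}\qquad\text{and}\qquad
\Lambda_i^+ \ = \ \{x\in V\mid v(q(x))> v(t_i)\}.
$$
By \eqref{minformula} these are $\mathcal O$-modules, and sending $x$ to the
residue $\ov x$ of $x^{(i)}$ identifies $\Lambda_i/\Lambda_i^+$ with $W_i$. For
$x\in\Lambda_i$, the residue of $q(x)/t_i$ is $q_i(\ov x)$. Every isometry of
$q$ preserves $\Lambda_i$ and $\Lambda_i^+$, so we obtain group homomorphisms
$$
\rho_i\colon \Orth(q)\longrightarrow \Orth(q_i),\qquad 1\le i\le r,
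$$
where $\Orth(q_i)$ is the orthogonal group over $k$.

\begin{lemma}\label{residues}
\begin{enumerate}[\upshape (i)]
\item Let $x\in V$ have type $i$, scaled so that $v(q(x))=v(t_i)$. Then
$\rho_i(\tau_x)=\tau_{\ov x}$ and $\rho_j(\tau_x)=\id$ for $j\ne i$. Also,
$q(x)\in t_i\,q_i(\ov x)F^{*2}$.
\item For $s\in\Orth(q)$, the characteristic polynomial of $s$ has coefficients
in $\mathcal O$. Its reduction is the product of the characteristic polynomials
of $\rho_1(s),\ldots,\rho_r(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\in\Lambda_i$, the element $b(x,y)/t_i$ lies in $\mathcal O$, and its
residue is the value at $(\ov x,\ov y)$ of the polar form of $q_i$. The element
$q(x)/t_i$ is a unit with residue $q_i(\ov x)$. This gives the first and last
assertions.

Now take $j\ne i$ and $0\ne y\in W_j$. Then $b(x,y)=b(x^{(j)},y)$, so
$$
2v(b(x,y)) \ \ge \ 2v(t_j)+2v(x^{(j)}) \ > \ v(t_j)+v(q(x)).
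$$
Therefore $q(\tau_x(y)-y)=b(x,y)^2/q(x)$ has value greater than $v(t_j)$. That
is, $\tau_x(y)-y\in\Lambda_j^+$.

(ii) Take a base $(e_a)$ of $V$ which is a union of bases of the $W_i$, and let
$\gamma_a=v(t_i)$ when $e_a\in W_i$. Write $s(e_c)=\sum_a s_{ac}e_a$. Since
$v(q(s(e_c)))=\gamma_c$, formula \eqref{minformula} gives
$2v(s_{ac})+\gamma_a-\gamma_c\ge 0$. The inequality is strict if $e_a$ and $e_c$
lie in different $W_i$. Let $z_a\in k((\frac12\Gamma))$ be the monomial with
exponent $\gamma_a/2$. The matrix $(z_as_{ac}z_c\inv)$ is conjugate to that of
$s$ and has integral entries. Its reduction is block diagonal, with blocks the
matrices of the $\rho_i(s)$.
\end{proof}

For $\alpha\in\SG(q)$ with image $s\in\SO(q)$, and for $i=1,2,3$, define
$$
a_i(\alpha) \ = \ \sn(\rho_i(s)) \ \in \ N_i(k)/k^{*2}.
$$
These are group homomorphisms. Suppose $\alpha=x_1\cdots x_{2m}$, and let $m_i$
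be the number of the $x_j$ which have type $i$. By Lemma~\ref{residues}(i),
$\rho_i(s)$ is a product of $m_i$ reflections, and
\begin{equation}\label{snformula}
\sn(\alpha) \ \equiv \ t_1^{m_1}\cdots t_r^{m_r}\,
a_1(\alpha)\,a_2(\alpha)\,a_3(\alpha) \pmod{F^{*2}}.
\end{equation}
Here we have used that $q_i$ represents only squares for $i\ge 4$.

\begin{lemma}\label{parity}
If $\alpha=x_1\cdots x_{2m}\in\Spin(q)$, then all the $m_i$ are even, and
$a_1(\alpha)a_2(\alpha)a_3(\alpha)=1$ in $k^*/k^{*2}$.
\end{lemma}

\begin{proof}
Taking values in \eqref{snformula}, we see that $m_i$ is even for $i\ge 5$, and
that $m_1,\ldots,m_4$ have the same parity. If these four were odd, then
$u\,a_1(\alpha)a_2(\alpha)a_3(\alpha)$ would be a square in $F$, hence in $k$.
This would put $u$ in $N(k)$, contrary to \eqref{ucond}. So they are even, and
\eqref{snformula} gives the second assertion.
\end{proof}

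By Lemma~\ref{parity} and Lemma~\ref{triples}(i), there is a group homomorphism
\begin{equation}\label{theta}
\theta\colon\Spin(q)\longrightarrow\Delta(k)\qquad\text{given by}\qquad
\theta(\alpha)=\big(a_3(\alpha),d_1\big),
\end{equation}
and for each $j\in\{1,2,3\}$,
\begin{equation}\label{thetazero}
\theta(\alpha)=0 \qquad\text{if and only if}\qquad a_j(\alpha)\in N_0(k)/k^{*2}.
\end{equation}

\begin{theorem}\label{quotient}
The map $\theta$ induces an isomorphism $\Spin(q)/P(q)\cong\Delta(k)$.
\end{theorem}

\begin{proof}
A generator $\alpha$ of $P(q)$ is a product of four vectors. By
Lemma~\ref{parity}, these have at most two different types. So $a_j(\alpha)=1$
for some $j\le 3$, and $\theta(\alpha)=0$ by \eqref{thetazero}. Thus
$P(q)\subseteq\ker(\theta)$.

For $i\le 3$ we have $\sn(\SG(V_i))=N_i(F)=N_i(k)F^{*2}$. For $z\in\SG(V_i)$,
formula \eqref{snformula} gives $a_i(z)\equiv\sn(z)\pmod{F^{*2}}$, while
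$a_j(z)=1$ for $j\ne i$. Given $\beta\in\Delta(k)$, choose $a_1,a_2,a_3$ as in
Lemma~\ref{triples}(ii), and choose $z_i\in\SG(V_i)$ with $\sn(z_i)=a_i$. Then
$z_1z_2z_3\in\Spin(q)$ and $\theta(z_1z_2z_3)=\beta$. So $\theta$ is surjective.

It remains to see that $\ker(\theta)\subseteq P(q)$. Take
$\alpha=x_1\cdots x_{2m}\in\ker(\theta)$. For nonzero $x,y\in V$ we have
$xy=y\cdot(-\tau_y(x))$ in the Clifford algebra, and $-\tau_y(x)$ has the same
type as $x$. So we may assume that the $x_j$ are arranged in order of increasing
type. As all the $m_i$ are even, $\alpha$ is then a product of plane elements
$xx'$ with $x$ and $x'$ of the same type $i$.

The spinor norm of such an $xx'$ lies in $N_i(F)$ if $i\le 3$, and in
$F^{*2}\subseteq N_1(F)$ if $i\ge 4$. Hence $xx'$ is congruent modulo $P(q)$ to
an element of $\SG(V_1)$, $\SG(V_2)$ or $\SG(V_3)$. Since $\SG(q)/P(q)$ is
abelian, it follows that
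$$
\alpha \ \equiv \ z_1z_2z_3 \pmod{P(q)}\qquad\text{with each } z_i\in\SG(V_i).
$$
Now $\theta(z_1z_2z_3)=\theta(\alpha)=0$ says that $\sn(z_3)\in N_1(F)$. So $z_3$
is congruent modulo $P(q)$ to an element of $\SG(V_1)$. Therefore $\alpha$ is
congruent to an element of $\Spin(V_1\oplus V_2)$, and this group lies in $P(q)$
by Lemma~\ref{plane}(ii).
\end{proof}

\section{Quasi-trivial tori}\label{tori}

The proof of Th.~\ref{quotient} shows that $\theta$ is already surjective on the
$F$-points of one torus of $\bSpin(q)$. Quasi-trivial tori behave quite
differently.

\begin{proposition}\label{torikilled}
For the form $q$ of \eqref{defq}, we have $Q(\bSpin(q))\subseteq P(q)$.
\end{proposition}

\begin{proof}
Let $L$ be a finite field extension of $F$, let $S=R_{L/F}(\Gm)$, and let
$\varphi\colon S\to\bSpin(q)$ be a homomorphism. Take $y\in L^*$, let
$\alpha=\varphi(y)$, and let $s$ be the image of $\alpha$ in $\SO(q)$. By
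Th.~\ref{quotient} it suffices to show that $\theta(\alpha)=0$. By
Lemma~\ref{parity}, $\rho_i(s)\in\SO(q_i)$ for all $i$.

Suppose first that $\rho_j(s)=\pm\id$ for some $j\le 3$. Then $a_j(\alpha)$ is
the class of $1$ or of $-d_j$. Both lie in $N_0(k)$ by \eqref{standing}, so
$\theta(\alpha)=0$ by \eqref{thetazero}.

Suppose now that $\rho_i(s)\ne\pm\id$ for $i=1,2,3$. When we identify $W_i$ with
$k(\sqrt{d_i}\,)$, the rotation $\rho_i(s)$ is multiplication by an element
$\mu_i\ne\pm1$ of norm $1$. So $k(\mu_i)=k(\sqrt{d_i}\,)$. These three fields
are distinct, and $\rho_i(s)=\id$ for $i\ge4$. By Lemma~\ref{residues}(ii),
$\mu_i$ is therefore a simple root of the reduction of the characteristic
polynomial of $s$. By Hensel's Lemma it lifts to a simple eigenvalue $\lambda_i$
of $s$ in $F_i=F(\sqrt{d_i}\,)$, and $\lambda_i\notin F$. Let $\sigma_i$ be the
nonidentity $F$-automorphism of $F_i$.

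Let $e_i\in V\otimes_FF_i$ be an eigenvector for $\lambda_i$. As $S$ is
commutative, it preserves the line through $e_i$. It acts on this line by a
character $\chi_i$ defined over $F_i$, with $\chi_i(y)=\lambda_i$, and it acts on
the line through $\sigma_i(e_i)$ by the conjugate character $\sigma_i(\chi_i)$.
The vectors $e_i$ and $\sigma_i(e_i)$ are isotropic, since $\lambda_i^2\ne1$.
They span a plane defined over $F$, which is nondegenerate since $q$ is
anisotropic. Hence $b(e_i,\sigma_i(e_i))\ne0$, and so
\begin{equation}\label{antiinv}
\chi_i\cdot\sigma_i(\chi_i) \ = \ 1 .
\end{equation}

If $L\otimes_FF_i$ were a field, every character of $S$ defined over $F_i$ would
be a power of $N_{L/F}$. Then \eqref{antiinv} would force $\chi_i=1$, whereas
$\lambda_i\ne1$. So each of $F_1,F_2,F_3$ embeds in $L$. In particular,
$$
N_{L/F}(y) \ \in \ N_1(F).
$$
The characters of $S$ defined over $F_3$ are now the products of powers of
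$N_{L/F_3}$ and of its conjugate. By \eqref{antiinv} there is $c\in\zz$ with
$\lambda_3=w/\sigma_3(w)$, where $w=N_{L/F_3}(y)^c$. Therefore
\begin{equation}\label{trace}
2+\lambda_3+\lambda_3\inv \ = \ \frac{(w+\sigma_3(w))^2}{w\,\sigma_3(w)}
\ \in \ N_{L/F}(y)^cF^{*2} \ \subseteq \ N_1(F).
\end{equation}
The left side of \eqref{trace} is a unit of $\mathcal O$, with residue
$2+\mu_3+\mu_3\inv=q_3(1+\mu_3)$. On the other hand
$\rho_3(s)=\tau_{1+\mu_3}\tau_1$, so this residue represents $a_3(\alpha)$. By
Lemma~\ref{hahn}(i) we conclude that $a_3(\alpha)\in N_1(k)/k^{*2}$. That is,
$\theta(\alpha)=0$.
\end{proof}

\section{$R$-trivial elements arising from norms}\label{norms}

The next lemma is an elementary instance of the norm principle for $R$-trivial
elements of Gille \cite{gilleR} and Merkurjev \cite{merknorm}. We deduce it from
Knebusch's Norm Principle \cite[Ch.~VII, Th.~5.1]{lam}, which says the
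following: if $\psi$ is a form over a field $K$, if $E/K$ is finite, and if
$e\in E^*$ is a value of $\psi_E$, then $N_{E/K}(e)$ is a product of $[E:K]$
values of $\psi$.

\begin{lemma}\label{normlemma}
Let $V'$ and $V''$ be subspaces of $V$ of dimension at most $5$. Let $E$ be a
finite field extension of $F$ over which both $q|_{V'}$ and $q|_{V''}$ are
isotropic, and let $e\in E^*$. Then there are $\alpha'\in\SG(V')$ and
$\alpha''\in\SG(V'')$ with
$$
\sn(\alpha') \ = \ \sn(\alpha'') \ = \ N_{E/F}(e)
\qquad\text{and}\qquad \alpha''(\alpha')\inv\in\RSpin(q).
$$
\end{lemma}

\begin{proof}
Let $T$ be an indeterminate, and let
$$
f(T) \ = \ N_{E(T)/F(T)}\big(1+T(e-1)\big).
$$
So $f(0)=1$ and $f(1)=N_{E/F}(e)$. The degree $[E:F]$ is even, by Springer's
theorem on extensions of odd degree. Since an isotropic form is universal,
Knebusch's Norm Principle gives $\gamma'\in\SG(V'\otimes_FF(T))$ and
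$\gamma''\in\SG(V''\otimes_FF(T))$, each of spinor norm $f$.

These elements are defined at $T=0$ and at $T=1$. For, at either point we can
write $\gamma'=h\,x_1\cdots x_{2m}$, with $h\in F(T)^*$ and with each vector
$x_j$ regular and nonzero at that point. As $q$ is anisotropic over $F$, each
$q(x_j)$ is a unit there. Since $f=h^2\prod_jq(x_j)$, so is $h$. The same holds
for $\gamma''$.

Thus $\gamma=\gamma''(\gamma')\inv$ is a rational map from $\mathbb A^1_F$ to
$\bSpin(q)$ which is defined at $0$ and $1$. We have
$\gamma(0)\in\Spin(V'')\Spin(V')\subseteq\RSpin(q)$ by Lemma~\ref{plane}. Hence
$\gamma(1)\in\RSpin(q)$. Take $\alpha'=\gamma'(1)$ and $\alpha''=\gamma''(1)$.
\end{proof}

Let $\ell=k(\sqrt u\,)$. By \eqref{ucond}, this is a quadratic field extension of
$k$.

\begin{proposition}\label{corestriction}
If $\alpha\in\Spin(q)$ and
$\theta(\alpha)\in\cors_{\ell\to k}\big(\Delta(\ell)\big)$, then
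$\alpha\in\RSpin(q)$.
\end{proposition}

\begin{proof}
We have $\ker(\theta)=P(q)\subseteq\RSpin(q)$. So it suffices to find, for each
$\beta\in\Delta(\ell)$, one $R$-trivial element whose image under $\theta$ is
$\cors_{\ell\to k}(\beta)$. By Lemma~\ref{triples}(ii), $\beta=(b_3,d_1)$, where
$b_i\in N_i(\ell)$ and $b_1b_2b_3=1$. Let
$$
e \ = \ \sqrt{t_1t_2b_3}\qquad\text{and}\qquad E \ = \ F(\sqrt u\,)(e).
$$
Since $v(t_1t_2)\notin2\Gamma$, we have $[E:F]=4$, and
\begin{equation}\label{normofe}
N_{E/F}(e) \ = \ (t_1t_2)^2\,N_{\ell/k}(b_3).
\end{equation}

Take $V'=V_1\oplus V_2$ and $V''=V_3\oplus V_4$. In $E$, the elements $-1$, $u$
and $t_1t_2b_3$ are squares. So over $E$,
$$
q|_{V'} \ \cong \ t_1\big(q_1\perp -b_3q_2\big)\qquad\text{and}\qquad
q|_{V''} \ \cong \ t_3\big(q_3\perp\langle -b_3\rangle\big).
$$
The first form is isotropic because $q_1$ and $b_3q_2$ both represent $b_1$. The
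second is isotropic because $q_3$ represents $b_3$. Let $\alpha'$ and $\alpha''$
be given by Lemma~\ref{normlemma}.

The nonzero vectors of $V'$ have type $1$ or $2$, so $a_3(\alpha')=1$. Those of
$V''$ have type $3$ or $4$. So for $\alpha''$, formulas \eqref{snformula} and
\eqref{normofe} give
$$
N_{\ell/k}(b_3) \ \equiv \ t_3^{m_3}t_4^{m_4}\,a_3(\alpha'') \pmod{F^{*2}}.
$$
Taking values shows that $m_3$ and $m_4$ are even. Hence $a_3(\alpha'')$ is the
class of $N_{\ell/k}(b_3)$. By the projection formula,
\begin{equation*}
\theta\big(\alpha''(\alpha')\inv\big) \ = \ \big(N_{\ell/k}(b_3),d_1\big)
\ = \ \cors_{\ell\to k}(\beta).\qedhere
\end{equation*}
\end{proof}

\section{Noninjectivity}\label{noninj}

We now construct a residue field to which the preceding results apply. We begin
by choosing $k_0$.

\begin{example}\label{numberfield}
Let $k_0$ be the field generated over $\qq$ by $\sqrt{-1}$ and the square roots
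of all the primes $p\equiv1\pmod 8$. Let $d_1=2$ and $d_2=5$. The quaternion
algebra $(2,5)$ over $\qq$ is ramified only at $2$ and $5$, and
$\qq(\sqrt{-1},\sqrt{17}\,)$ has local degree $2$ at both primes. So
\eqref{standing} holds.

Let $k'$ be a number field with $\qq(\sqrt{-1}\,)\subseteq k'\subseteq k_0$, and
let $g=[k':\qq(\sqrt{-1}\,)]$. Every prime $p\equiv1\pmod8$ is a square in
$\qq_2$. Hence $k'$ has $g$ dyadic places, each with completion
$\qq_2(\sqrt{-1}\,)$. None of $2,5,10$ is a square in this completion.

Consider the classes in $\Br(k')$ with local invariant $0$ or $\frac12$ at the
dyadic places and $0$ at all other places. By the Albert--Brauer--Hasse--Noether
Theorem they form a group of order $2^{g-1}$, and this group lies in
$\Delta(k')$. It injects into $\Br(k_0)$, since the dyadic places split
completely in every finite extension of $k'$ within $k_0$. As $g$ is unbounded,
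$\Delta(k_0)$ is infinite.
\end{example}

The next proposition uses a tower of function fields, in the manner introduced by
Merkurjev \cite{merku}.

\begin{proposition}\label{tower}
Let $k_0,d_1,d_2$ be as in Ex.~\ref{numberfield}, and let $u$ be an
indeterminate. There is a field $k\supseteq k_0(u)$ with no proper extension of
odd degree, such that $u\notin N(k)$, the group $\Delta(k)$ is infinite, and
$$
\cors_{k(\sqrt u)\to k}\big(\Delta(k(\sqrt u\,))\big) \ = \ \Delta(k).
$$
\end{proposition}

\begin{proof}
Call a finitely generated field extension $K$ of $k_0(u)$ {\it admissible} if
\begin{enumerate}[\upshape (a)]
\item the map $\Delta(k_0)\to\Br(K(\sqrt u\,))$ is injective, and
\item $K$ embeds over $k_0(u)$ in a field $\Omega$ with no proper extension of
odd degree, such that $\Delta(\Omega)=0$ and $u\notin N(\Omega)$.
\end{enumerate}
Condition (b) implies that $u\notin N(K)$. In particular, $u$ is not a square in
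$K$.

{\it The field $k_0(u)$ is admissible.} Condition (a) holds since
$k_0(\sqrt u\,)$ is purely transcendental over $k_0$. For (b), start from $k_0$
and pass repeatedly to function fields of conics and to extensions of odd degree.
In the limit we obtain a field $\kappa$ with no quaternion division algebras and
no proper extension of odd degree. Neither kind of extension turns a nonsquare
into a square, so no $d_i$ is a square in $\kappa$. Also, $\Delta(\kappa)=0$. Let
$\Omega=\kappa((\zz_{(2)}))$, and send $u$ to the monomial with exponent $1$.
Then (b) holds by Lemma~\ref{hahn}, since the elements of $N(\Omega)$ have value
in $2\zz_{(2)}$.

{\it An extension $K'$ of odd degree of an admissible field $K$ is admissible.}
Condition (a) persists, because $K'(\sqrt u\,)$ has odd degree over
$K(\sqrt u\,)$. The minimal polynomial of a generator of $K'$ over $K$ has an
irreducible factor of odd degree over $\Omega$, so it has a root in $\Omega$.
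This gives (b).

{\it If $K$ is admissible and $\beta\in\Delta(K)$, then there is an admissible
$K'\supseteq K$ such that $\beta_{K'}$ is the corestriction of an element of
$\Delta(K'(\sqrt u\,))$.} To see this, write $\beta=(a_3,d_1)$, with
$a_i\in N_i(K)$ and $a_1a_2a_3=1$. Let $\ell=K(\sqrt u\,)$. Let $Y$ be the torus
over $K$ with equation
$$
q_1(y_1)\,q_2(y_2)\,q_3(y_3) \ = \ 1,
$$
and let $Z=R_{\ell/K}(Y_\ell)$. On $Z$ we have the invertible function
$f(y)=N_{\ell/K}(q_3(y_3))$. Define
$$
X \ = \ \big\{(y,z)\in Z\times\mathbb A^2\mid q_1(z)=a_3\,f(y)\big\}.
$$
This is a torsor over $Z$ under the torus $q_1(z)=1$. So it is smooth and
geometrically integral. Let $K'=K(X)$.

The generic point of $X$ gives a point $y\in Y(K'(\sqrt u\,))$. The class
$(q_3(y_3),d_1)$ lies in $\Delta(K'(\sqrt u\,))$ by Lemma~\ref{triples}(i). Its
corestriction is $(f(y),d_1)$, which equals $(a_3,d_1)=\beta_{K'}$ by the
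equation of $X$. It remains to check (a) and (b) for $K'$.

We have $Z(\ell)=Y(\ell)\times Y(\ell)$, and under this identification
$f(y,y')=q_3(y_3)\,q_3(y_3')$. Choose $y\in Y(K)$ with $q_i(y_i)=a_i$ for each
$i$. Then $a_3f(y,1)=a_3^2$ is a value of $q_1$. So the smooth variety $X$ has an
$\ell$-point, and hence $\Br(\ell)\to\Br(\ell(X))$ is injective. Since
$\ell(X)=K'(\sqrt u\,)$, this gives (a).

Let $\Omega$ be as in (b) for $K$. Since $\Delta(\Omega)=0$, we have
$a_3\in N_1(\Omega)$. So $X$ has an $\Omega$-point lying over the identity of
$Z$. Let $m=\dim(X)$. A system of local parameters at this smooth point gives an
embedding of $\Omega(X)$ in the quotient field of $\Omega[[s_1,\ldots,s_m]]$,
and hence in $\Omega'=\Omega((\zz_{(2)}^m))$. By Lemma~\ref{hahn}, $\Omega'$ has
the properties required in (b). Thus $K'$ is admissible.

Admissible fields are countable. So we can build a chain of admissible fields
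$k_0(u)=K_0\subseteq K_1\subseteq\ldots$ with the following two properties: each
polynomial of odd degree over any $K_j$ has a root in some later field of the
chain, and each class in any $\Delta(K_j)$ becomes a corestriction, as above, in
some later field. Let $k=\bigcup_jK_j$.

Then $k$ has no proper extension of odd degree. Also $u\notin N(k)$, and
$\Delta(k_0)$ injects into $\Delta(k)$, as these statements hold for every $K_j$.
So $\Delta(k)$ is infinite. By Lemma~\ref{triples}, every element of $\Delta(k)$
comes from some $\Delta(K_j)$, so it is the corestriction of an element of
$\Delta(k(\sqrt u\,))$. Conversely, such corestrictions lie in $\Delta(k)$, since
corestriction commutes with scalar extension to each $k(\sqrt{d_i}\,)$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Take $k$ and $u$ as in Prop.~\ref{tower}, and define $F$ and $q$ as in
\S\ref{graded}. By Lemma~\ref{hahn}(iii), $F$ has no proper extension of odd
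degree. Every element of $\Delta(k)$ is a corestriction from
$\Delta(k(\sqrt u\,))$, so Prop.~\ref{corestriction} gives (i). Since $\Delta(k)$
is infinite of exponent $2$, Th.~\ref{quotient} gives (ii). Part (iii) is
Prop.~\ref{torikilled}.
\end{proof}

\begin{corollary}\label{rostmap}
Let $F$ and $q$ be as in Th.~\ref{main}, and let $X$ be the projective quadric
of $q$. Then the norm map $A_0(X,K_1)\to F^*$ is injective, but the epimorphism
$$
\SG(q)\big/P(q) \ \longrightarrow \ A_0(X,K_1)
$$
has infinite kernel.
\end{corollary}

\begin{proof}
By \eqref{cmiso}, the two kernels are isomorphic to $\Spin(q)/\RSpin(q)$ and
$\RSpin(q)/P(q)$, respectively.
\end{proof}

\begin{remark}
The failure of generation also occurs over finitely generated fields. For $F$ and
$q$ as in Th.~\ref{main}, take $\alpha\in\RSpin(q)\setminus P(q)$. The form $q$
and a rational curve joining $1$ to $\alpha$ are defined over a subfield $F_0$ of
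$F$ which is finitely generated over $\qq$. Let $q_0$ be the resulting form over
$F_0$. Then $\alpha\in\RSpin(q_0)$. However, $\alpha$ does not lie in
$P(q_0)\,Q(\bSpin(q_0))$, since extension of scalars carries this group into
$P(q)$.
\end{remark}

\end{document}
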